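# Optimal bandwidth of locally repairable convertible codes for any number of global parities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi and Fang determined the least read bandwidth needed to split an optimal-distance locally repairable code (LRC) when the initial and final numbers of global parities are both at most the locality $r$. They left the other cases open. We determine this bandwidth for all parameters, and we do the same for merging. Both results follow from a theorem that describes exactly which per-node download amounts allow a conversion. That theorem holds at every subpacketization, for any regrouping of the local groups, and for any change in the numbers of local and global parities. The lower bounds assume no linearity and are attained by linear codes.

## 1. The problem and previous results

A *node* stores a vector of $\mathbb F_q^\alpha$, and Hamming distances count nodes. The information nodes are divided into *groups* of size $r$. A *stripe* is a set of groups encoded together. An *$(r,\ell,g)$-LRC* on a stripe adds two kinds of parity nodes.

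- Each group gets $\ell$ *local parities*. They are functions of its information nodes, and together with those nodes they form a code of distance at least $\ell+1$.
- The stripe gets $g$ *global parities*. They are functions of its information nodes, and the whole code has distance at least $g+\ell+1$.

These are the systematic optimal-distance LRCs of [1, 3, 4]. They need not be linear. The case $\ell=0$ gives systematic MDS codes. Information nodes and local parities are called *local nodes*.

In a *conversion* [2], a finite set of groups is partitioned into initial stripes and also into final stripes. Each initial stripe carries an $(r,\ell,g)$-LRC, and each final stripe an $(r,\ell',f)$-LRC. The information nodes and the first $\min(\ell,\ell')$ local parities of each group are *kept* unchanged. All other final nodes are *new*.

A coordinator downloads $b_i\in\{0,\dots,\alpha\}$ symbols from each initial node $i$ and must compute the new nodes from them. The download from a node may be any function of its content. The *bandwidth* is $\sum_i b_i/\alpha$. We are free to design the codes. Unless stated otherwise, different stripes may use different codes, as in [10].

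The two standard regimes have $\ell'=\ell$.

- A *global split* divides one stripe into $\lambda\ge2$ stripes of $\mu$ groups each.
- A *global merge* joins $m\ge2$ stripes of $\mu$ groups each into one stripe.

In these regimes our conversions are the *stable* ones, which leave as many nodes unchanged as possible (see [1, Lemma IV.1]). Indeed, by the distance conditions, a local parity depends on every information node of its group, and a global parity on every information node of its stripe. So a parity can be reused only for the same set of information nodes, and at most $\ell$ parities per group can be reused. If a stripe is a single group, its code is MDS and we label the reused parities as local.

Throughout, $n=r+\ell$, $N=\mu n$ and $z^+=\max(z,0)$. In the notation of [1], $g=g^I$ and $f=g^F$.

### Best previous results

**LRC split.** Maturana and Rashmi [3] gave the first constructions. Shi and Fang [1] proved that, for $g,f\le r$, the optimal bandwidth is

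$$
\begin{cases}
\displaystyle \lambda f\,\frac{(\lambda-1)N+g+\ell}{(\lambda-1)(f+\ell)+g+\ell}, & f\le g,\\[3mm]
\displaystyle g+\frac{N(\lambda f-g)}{f+\ell}, & f>g.
\end{cases}\tag{1}
$$

They posed the case $\max(g,f)>r$ as an open problem. They also asked about MDS-to-LRC and LRC-to-MDS conversion.

**LRC merge.** Chopra, Singhvi and Rashmi [4] proved that the construction of [3] is optimal for $f\le r$.

**MDS codes.** Merging was settled in [5]. For splitting into codes of dimension $k$, the optimum for $g\le k$ or $f\ge k$ is due to [6, 7, 8], and [7] allows nonlinear codes. Wang and Hu [9] recently settled the remaining range $f<k<g$ for linear conversions.

## 2. New results

Let $r,\mu,\lambda,g,f\ge1$ and $\ell\ge0$. Put $e=\min(g+\ell,\lambda N)$ and $e'=\min(f+\ell,N)$, and let

$$
\mathcal A=\{0,\ n\lfloor e'/n\rfloor,\ e'\},\qquad
\mathcal S=\{0,\ n,\ N,\ N\lfloor e/N\rfloor,\ n\lfloor e/n\rfloor,\ e\}\cap[0,e].
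$$

Define

$$
u(x)=\max_{a\in\mathcal A}\bigl(ax-\ell\lceil a/n\rceil\bigr),
$$

$$
\Phi_s(x,y)=sx-\ell\lceil s/n\rceil+\min(g,\,g+\ell-s)\,y+\bigl(\lambda-\lceil s/N\rceil\bigr)u(x),
$$

and

$$
\gamma_\lambda=\min\Bigl\{\lambda N(1-x)+g(1-y):\ x,y\in[0,1],\ \ \Phi_s(x,y)\le g\text{ for all }s\in\mathcal S\Bigr\}.\tag{2}
$$

Here $x$ and $y$ are the unread fractions of a local node and of a global parity. For any parameters, (2) is a linear program in two variables with at most 18 inequalities besides $x,y\in[0,1]$.

**Theorem 1 (optimal bandwidth for all parameters).**

(a) The optimal bandwidth of a global split is $\gamma_\lambda$.

(b) The optimal bandwidth of a global merge of $m$ stripes is $m\gamma_1$.

(c) Put $d_a=a-\ell\lceil a/n\rceil$. Then

$$
\gamma_\lambda\ \ge\ \max_{a\in\mathcal A\setminus\{0\}}\Bigl[\lambda d_a+\Bigl(\frac Na-1\Bigr)(\lambda d_a-g)^+\Bigr],\tag{3}
$$

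with equality if $g\le f$ or $\lambda=1$.

The lower bounds in (a) and (b) hold for all $q$ and $\alpha$, without linearity. They are attained over every sufficiently large field by one linear initial code and one linear final code. One can take $\alpha\le\lambda Ng$ in (a) and $\alpha\le Ng$ in (b).

Formula (1) does not extend beyond $g,f\le r$. Section 6 gives a family in which the optimum is $2$, while both (1) and the bandwidth of [3] tend to infinity.

For the general theorem, identify each group $\Gamma$ with its $n$ initial local nodes. A *cell* is the union of all groups common to a given initial stripe and a given final stripe, when this union is nonempty. Put $w_i=\alpha-b_i$. For a set $R$ of initial nodes, write

- $\|R\|$ for the number of kept nodes in $R$;
- $p(R)$ for the number of groups that meet $R$;
- $w(R)=\sum_{i\in R}w_i$ and $\varepsilon(R)=w(R)-\ell\alpha\,p(R)$.

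A set $R$ of nodes of one initial stripe is *peelable* if $R=R_1\cup R_2\cup R_3$, where $R_1$ and $R_2$ consist of local nodes and:

1. every group $\Gamma$ that meets $R_1$ is disjoint from $R_2\cup R_3$ and has $\|R_1\cap\Gamma\|\le\ell'$;
2. every cell $B$ that meets $R_2$ is disjoint from $R_3$ and has $\|R_2\cap B\|\le f+\ell'$;
3. $|R_3|\le g+\ell$.

Once the new nodes are known, erasures on such a set can be corrected in three rounds: by the final local codes, by the final codes, and by the initial code.

**Theorem 2 (the exact download region).** Fix any initial and final partitions, any $r,\alpha\ge1$ and $\ell,\ell',g,f\ge0$, and any integers $0\le b_i\le\alpha$. Let $L$ be the largest number of nodes in an initial or final stripe.

(a) If a conversion with download amounts $b_i$ exists, then

$$
\varepsilon(R)\le g\alpha\qquad\text{for every peelable set }R.\tag{4}
$$

(b) If (4) holds and $q>4L2^L$, then such a conversion exists. Its codes are linear, and the coordinator reads the first $b_i$ symbols of node $i$.

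(c) In (b), suppose that the conversion is a global split or merge and that all cells have the same download amounts, node by node. Then one initial code and one final code suffice.

Theorem 2 covers MDS-to-LRC conversion ($\ell=0$), LRC-to-MDS conversion ($\ell'=0$), unequal splits, and stripe sizes that do not divide one another. For any given pair of partitions it expresses the optimal bandwidth as the value of a linear program.

**Origin of the ideas.** The converse is a cut-set count in the spirit of [5, 6]. It generalizes the inequalities of [1, 7, 9] that use the initial and final distances together. Storing information about the final parities in the initial parities goes back to [2, 3, 5, 6], and parity-check matrices are used to study conversion in [10]. Our construction prescribes only the zero pattern of a parity-check matrix. It then uses the classical link between matchings and determinants [11].

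## 3. The converse

*Proof of Theorem 2(a).* Let $R=R_1\cup R_2\cup R_3$ be peelable, and put $p=p(R)$. Consider the $q^{pr\alpha}$ messages that vanish outside the $p$ groups meeting $R$. Only $pn+g$ initial nodes can vary with such a message: the nodes of these groups and the global parities of their stripe.

For each of these nodes, record its download if it lies in $R$, and its whole content otherwise. The record has $(pn+g)\alpha-w(R)$ symbols. We show that it determines the message.

Suppose two of the messages have the same record. Their initial encodings agree outside $R$, and all their downloads agree. Hence all their new nodes agree, and their final encodings can differ only at kept nodes of $R$.

If a group meets $R_1$, its two final local codewords differ in at most $\ell'$ nodes, so they are equal. The two messages therefore agree on this group, and the initial encodings agree on $R_1$.

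Now let $B$ be a cell that meets $R_2$, and consider its final stripe. The other cells of that stripe lie in other initial stripes, so they miss $R$. Thus the two final codewords differ only at kept nodes of $R_2\cap B$. There are at most $f+\ell'$ of these, so the codewords are equal. Hence the initial encodings agree on $R_2$.

The initial encodings now differ only within $R_3$, which has at most $g+\ell$ nodes. So they are equal.

It follows that $pr\alpha\le(pn+g)\alpha-w(R)$, which is (4). ∎

We next put (4) in the form needed for the construction. For each group $\Gamma$ and cell $B$, define

$$
t_\Gamma=\max\{\varepsilon(A):A\subseteq\Gamma,\ \|A\|\le\ell'\},
$$

$$
u_B=\max\Bigl\{\varepsilon(A)-\sum_{\Gamma\cap A\neq\emptyset}t_\Gamma:\ A\subseteq B,\ \|A\|\le f+\ell'\Bigr\}.
$$

Taking $A=\emptyset$ shows that both are nonnegative. They are integers when the $w_i$ are.

**Lemma 3.** Let real numbers $w_i\in[0,\alpha]$ satisfy (4). Then in each initial stripe,

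$$
\varepsilon(S)+\sum_{\Gamma\cap S=\emptyset}t_\Gamma+\sum_{B\cap S=\emptyset}u_B\le g\alpha
\qquad\text{whenever }|S|\le g+\ell.\tag{5}
$$

Here $S$ is a set of nodes of the stripe, and the sums run over its groups and cells.

*Proof.* Put $R_3=S$. For each cell $B$ disjoint from $S$, choose a set attaining $u_B$, and let $R_2$ be the union of these sets. For each group $\Gamma$ disjoint from $R_2\cup S$, choose a set attaining $t_\Gamma$, and let $R_1$ be their union. Then $R=R_1\cup R_2\cup R_3$ is peelable.

The function $\varepsilon$ is additive on sets that meet no common group. Therefore

$$
\varepsilon(R)=\varepsilon(S)+\Bigl(\sum_{B\cap S=\emptyset}u_B+\sum_{\Gamma\cap R_2\ne\emptyset}t_\Gamma\Bigr)+\sum_{\Gamma\cap(R_2\cup S)=\emptyset}t_\Gamma .
$$

This is the left side of (5), and (4) applies. ∎

## 4. The construction

We prove Theorem 2(b) and (c) assuming only (5) and $q>4L2^L$. We use the standard fact that a nonzero polynomial over $\mathbb F_q$, of degree less than $q$ in each variable, takes a nonzero value.

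### 4.1 The initial code

Fix an initial stripe. Its parity-check matrix $H$ has $\alpha$ columns for each node. Call the first $b_i$ columns of node $i$ *read* and the other $w_i$ *unread*. The rows are as follows.

| Rows | Number | Entries may be nonzero in |
|---|---|---|
| local rows of a group $\Gamma$ | $\ell\alpha$ | the columns of $\Gamma$ |
| $\Gamma$-rows, for a group $\Gamma$ | $t_\Gamma$ | the columns of $\Gamma$ and all read columns |
| $B$-rows, for a cell $B$ | $u_B$ | the columns of $B$ and all read columns |
| free rows | $g\alpha-\sum t_\Gamma-\sum u_B$ | all columns |

The last number is nonnegative by (5) with $S=\emptyset$. There are exactly $g\alpha$ nonlocal rows.

The rows *belonging to $\Gamma$* are its local rows and the $\Gamma$-rows. The rows *belonging to $B$* are the $B$-rows and the rows belonging to the groups in $B$.

**Lemma 4.** The entries of $H$ can be chosen in $\mathbb F_q$ so that the following hold.

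- **(H1)** If $A\subseteq\Gamma$ and $|A|\le\ell$, the columns of $A$ are independent in the local rows of $\Gamma$.
- **(H2)** The columns of any set of at most $g+\ell$ nodes are independent.
- **(H3)** If $A\subseteq\Gamma$ and $\|A\|\le\ell'$, the unread columns of $A$ are independent in the rows belonging to $\Gamma$.
- **(H4)** If $A\subseteq B$ and $\|A\|\le f+\ell'$, the unread columns of $A$ are independent in the rows belonging to $B$.

*Proof.* Put a distinct indeterminate in every permitted position. Call a row and a column adjacent if their common position is permitted. We verify Hall's condition for each requirement. Let $X$ be a nonempty subset of the columns in question, and let $T$ be the set of nodes that have a column in $X$.

For (H1), $|X|\le\ell\alpha$, and $X$ is adjacent to all $\ell\alpha$ local rows of $\Gamma$.

For (H3), $X$ is adjacent to all $\ell\alpha+t_\Gamma$ rows belonging to $\Gamma$. By the definition of $t_\Gamma$, this number is at least $w(T)\ge|X|$.

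For (H4), the number of adjacent rows belonging to $B$ is

$$
u_B+\sum_{\Gamma\cap T\ne\emptyset}(\ell\alpha+t_\Gamma).
$$

By the definition of $u_B$, this is at least $w(T)\ge|X|$.

For (H2), suppose first that $X$ contains a read column. Then $X$ is adjacent to every nonlocal row, and so to $(g+\ell p(T))\alpha$ rows in total. We have $|T|\le g$ if $p(T)=0$, and $|T|\le g+\ell$ in any case. So there are at least $|T|\alpha\ge|X|$ adjacent rows.

If $X$ contains no read column, the number of adjacent rows is

$$
(g+\ell p(T))\alpha-\sum_{\Gamma\cap T=\emptyset}t_\Gamma-\sum_{B\cap T=\emptyset}u_B.
$$

By (5), this is at least $w(T)\ge|X|$.

By Hall's theorem, in each requirement the columns can be matched to distinct rows of the specified kind. The square submatrix on the matched rows and columns has nonzero determinant, since distinct perfect matchings give distinct monomials. There are at most $4\cdot2^L$ requirements, and each determinant has degree at most one in each variable. Choose a point at which their product is nonzero. ∎

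Let the initial code be the kernel of $H$. By (H1), the local rows of a group can be solved uniquely for its local parities, for any values of its information nodes. The resulting local code has distance at least $\ell+1$.

The local rows vanish on the columns of the global parities. So (H2) shows that the nonlocal rows form an invertible $g\alpha\times g\alpha$ matrix on those columns, and they can be solved uniquely for the global parities. Also by (H2), the code has distance at least $g+\ell+1$. It is therefore an $(r,\ell,g)$-LRC. We construct such a code for every initial stripe.

### 4.2 What the coordinator can compute

Let $h$ be a $\Gamma$-row or a $B$-row, and let $h^\circ$ be $h$ with its entries in read columns replaced by zero. For every initial codeword $c$,

$$
h^\circ c=-(h-h^\circ)c.
$$

The right side involves only read symbols, so the coordinator can compute it. The left side involves only nodes of $\Gamma$ or $B$, respectively. It is therefore a linear form in the information symbols of that group or cell alone.

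Let $\Omega_\Gamma$ be the span of the read symbols of $\Gamma$ and the forms $h^\circ c$ for the $\Gamma$-rows. For a final stripe $Q$, let $\Omega_Q$ be the span of the spaces $\Omega_\Gamma$ for its groups and the forms $h^\circ c$ for the $B$-rows of its cells. These are spaces of computable linear forms on the messages of $\Gamma$ and of $Q$, respectively. They have two properties.

- **(P1)** A nonzero message of $\Gamma$ annihilated by $\Omega_\Gamma$ has more than $\ell'$ nonzero kept nodes.
- **(P2)** A nonzero message of $Q$ annihilated by $\Omega_Q$ has more than $f+\ell'$ nonzero kept nodes.

To prove (P2), choose a cell $B$ of $Q$ on which the message is nonzero. Let $c_B$ be the contents of its nodes, and let $A\subseteq B$ be the set of nonzero nodes. The vector $c_B$ vanishes on the read columns. It is annihilated by the restriction to $B$ of every row belonging to $B$. Thus the unread columns of $A$ are dependent in those rows, and (H4) gives $\|A\|>f+\ell'$. The same argument with (H3) proves (P1).

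### 4.3 The final codes

In the next lemma, a node on a finite-dimensional $\mathbb F_q$-space $M$ means a linear map $M\to\mathbb F_q^\alpha$.

**Lemma 5.** Let $\nu$ nodes on $M$ and a subspace $\Omega\subseteq M^*$ be given, and let $d,k\ge0$. Suppose that

- every nonzero $z\in M$ is nonzero on more than $d$ of the nodes;
- every nonzero $z$ annihilated by $\Omega$ is nonzero on more than $d+k$ of the nodes.

If $q>2^{\nu+k}$, one can add $k$ nodes, with all coordinates in $\Omega$, so that every nonzero $z$ is nonzero on more than $d+k$ of the $\nu+k$ nodes.

*Proof.* Write each added coordinate as a combination of a basis of $\Omega$ with indeterminate coefficients. Consider erasing at most $d+k$ nodes. Let $A$ be the set of erased old nodes, and let $j$ be the number of surviving added nodes. Then $|A|\le d+j$.

Let $M_A$ be the subspace on which the old nodes outside $A$ vanish. By the first hypothesis, any $\min(j,|A|)$ nodes of $A$ are jointly injective on $M_A$. Hence $\dim M_A\le j\alpha$.

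By the second hypothesis, $\Omega$ annihilates no nonzero vector of $M_A$, so it restricts onto $M_A^*$. Thus some choice of the $j\alpha$ surviving added coordinates is injective on $M_A$. If $M_A\ne0$, it follows that some minor of order $\dim M_A$ of their matrix on $M_A$ is a nonzero polynomial. This minor has degree at most one in each variable.

There are at most $2^{\nu+k}$ erasure patterns. At a point where the product of these minors is nonzero, every pattern is correctable. ∎

If $\ell'\le\ell$, the kept nodes of a group already form a code of distance at least $\ell'+1$, by puncturing. If $\ell'>\ell$, apply Lemma 5 to the nodes of each group with $\Omega=\Omega_\Gamma$, $d=\ell$ and $k=\ell'-\ell$. Its second hypothesis is (P1). This supplies the new local parities.

Now apply Lemma 5 to all final local nodes of each final stripe $Q$, with $\Omega=\Omega_Q$, $d=\ell'$ and $k=f$. The first hypothesis holds because each final local code has distance at least $\ell'+1$. The second follows from (P2).

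The result is an $(r,\ell',f)$-LRC whose new nodes the coordinator can compute. Together with Lemma 3, this proves Theorem 2(b).

### 4.4 Using one initial code and one final code

In a global merge with equal download amounts, use the same matrix $H$ for all initial stripes.

Consider a global split with equal download amounts on the $\lambda$ cells. Corresponding groups have equal $t_\Gamma$, and all cells have equal $u_B$. Call an entry of $H$ *internal* if its row belongs to a cell and its column lies in that same cell. In the proof of Lemma 4, use the same indeterminate for corresponding internal entries of different cells. We check that the chosen determinants remain nonzero.

Take one of them, together with its perfect matching, and regard it as a polynomial in the noninternal indeterminates. Consider the monomial formed by the noninternal entries of the matching. Up to sign, its coefficient is the determinant of the complementary submatrix with all noninternal entries set to zero.

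That matrix is block diagonal, with one block for each cell. The rest of the matching shows that each block is square and has a perfect matching. The indeterminates within a block are distinct. So each block has nonzero determinant, and the coefficient is nonzero.

Each determinant now has degree at most $\lambda\le L$ in each variable, so $q>4L2^L$ still suffices. The initial local codes and the spaces $\Omega_\Gamma$ and $\Omega_Q$ depend only on internal entries. They are therefore the same in all cells, and we make the same choices in Section 4.3 for all final stripes. This proves Theorem 2(c). ∎

## 5. Proof of Theorem 1

Let $\ell'=\ell$, so that all local nodes are kept. Consider an initial stripe made of $\lambda\ge1$ cells of $N$ nodes each.

**Step 1: uniform downloads.** Suppose $w_i=x\alpha$ on local nodes and $w_i=y\alpha$ on global parities, with $x,y\in[0,1]$. Then $t_\Gamma=0$, because a nonempty set of at most $\ell$ nodes in a group has $\varepsilon\le0$.

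A set of $a$ nodes in a cell meets at least $\lceil a/n\rceil$ groups, and equality is possible. Hence

$$
u_B=\alpha\max_{0\le a\le e'}\bigl(ax-\ell\lceil a/n\rceil\bigr)=\alpha u(x).\tag{6}
$$

The second equality holds because the expression is nondecreasing in $a$ on each interval $((i-1)n,in]$ and is linear along the multiples of $n$.

Let a set $S$ in (5) contain $s$ local nodes, so that $0\le s\le e$. It contains at most $\min(g,g+\ell-s)$ global parities. It meets at least $\lceil s/n\rceil$ groups and at least $\lceil s/N\rceil$ cells. All three bounds can be attained at once, by filling groups and cells in order. Thus (5) is equivalent to

$$
\Phi_s(x,y)\le g\qquad\text{for all integers }0\le s\le e.\tag{7}
$$

**Step 2: only $s\in\mathcal S$ matters.** Write $u=u(x)\ge0$, so that $\Phi_0=gy+\lambda u$. If $1\le s\le\ell$, then $sx\le\ell$ and so $\Phi_s\le\Phi_0$. If $s>\ell$, then

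$$
\Phi_s=\Phi_0+\ell y+s(x-y)-\ell\lceil s/n\rceil-u\lceil s/N\rceil .
$$

When $x\le y$, this is again at most $\Phi_0$.

Suppose $x>y$. Both ceilings are constant on each interval $((i-1)n,in]$. So the maximum over $\ell<s\le e$ occurs at $s=e$ or at some $s=in$ with $1\le i\le\lfloor e/n\rfloor$. With $\theta=n(x-y)-\ell$,

$$
\Phi_{in}=\Phi_0+\ell y+i\theta-u\lceil i/\mu\rceil .
$$

If $\theta\le0$, this is largest at $i=1$. If $\theta>0$, it is largest at $i=\lfloor e/n\rfloor$ or at some $i=j\mu$ with $1\le j\le\lfloor e/N\rfloor$. Along the latter values it is affine in $j$, so only the two extreme values of $j$ matter.

In every case the maximum of $\Phi_s$ is attained in $\mathcal S$. So (7) is equivalent to the constraints of (2).

**Step 3: the lower bound.** The download amounts of any conversion satisfy the linear inequalities (4). This system is invariant under permuting the nodes of a group, the groups of a cell, the cells, and the global parities. Averaging over these permutations gives uniform real amounts that satisfy (4) and have the same total.

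By Lemma 3 and Step 1, the corresponding point $(x,y)$ is feasible in (2). So the bandwidth drawn from the stripe is at least $\gamma_\lambda$.

**Step 4: attainment.** The feasible polygon of (2) contains $(0,0)$. Its boundary lines can be written with integer coefficients and constants, with the coefficient of $x$ in $[0,\lambda N]$ and that of $y$ in $[0,g]$. By Cramer's rule, an optimal vertex $(x,y)$ has a common denominator $\alpha\le\lambda Ng$.

Download $(1-x)\alpha$ symbols from every local node and $(1-y)\alpha$ from every global parity. By Steps 1 and 2, these amounts satisfy (5). Section 4 then gives the required codes.

This proves (a). In a global merge, each initial stripe is a single cell. Applying Steps 1–4 to each of them with $\lambda=1$ proves (b).

**Step 5: the closed form.** Put $\beta=1-x\in[0,1]$ and $\tau=g(1-y)\in[0,g]$. The objective is $\lambda N\beta+\tau$, and the constraint $\Phi_0\le g$ reads

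$$
\lambda a\beta+\tau\ge\lambda d_a\qquad(a\in\mathcal A).\tag{8}
$$

Since $\tau\le g$, this implies $\lambda a\beta\ge(\lambda d_a-g)^+$. For nonzero $a\in\mathcal A$ we have $a\le N$, so

$$
\lambda N\beta+\tau=(\lambda a\beta+\tau)+\Bigl(\frac Na-1\Bigr)\lambda a\beta
\ \ge\ \lambda d_a+\Bigl(\frac Na-1\Bigr)(\lambda d_a-g)^+ .
$$

This proves (3).

The bound is attained subject to (8) alone. Let $D=\max_{a\in\mathcal A\setminus\{0\}}d_a$. We have $D>0$: take $a=n\lfloor e'/n\rfloor$ if $e'\ge n$, and $a=e'=f+\ell$ otherwise. If $\lambda D\le g$, take $\beta=0$ and $\tau=\lambda D$. If $\lambda D>g$, take

$$
\tau=g,\qquad \beta=\max_{a\in\mathcal A\setminus\{0\}}\frac{\lambda d_a-g}{\lambda a}\in(0,1).
$$

In each case (8) holds, and the objective equals the term of (3) for the maximizing $a$.

It remains to show that the constraints with $s\ge1$ are redundant when $\lambda=1$ or $g\le f$. If $\lambda=1$, then $\Phi_s\le s-\ell+(g+\ell-s)=g$.

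If $g\le f$, write $s$ as a sum of $\lceil s/N\rceil$ positive parts, all but possibly the last equal to $N$. Each part is at most $\min(N,s)\le e'$. Applying (6) to each part gives

$$
sx-\ell\lceil s/n\rceil\le\lceil s/N\rceil\,u(x).
$$

Hence $\Phi_s\le\Phi_0$. This proves (c). ∎

## 6. Consequences

**The range of Shi and Fang.** If $g,f\le r$, then $\mathcal A=\{0,f+\ell\}$ and $\mathcal S=\{0,g+\ell\}$. The nontrivial constraints of (2) are

$$
\lambda(f+\ell)\beta+\tau\ge\lambda f,\qquad
\bigl((\lambda-1)(f+\ell)+g+\ell\bigr)\beta\ge(\lambda-1)f.
$$

These correspond to the two entropy inequalities of [1], and they give (1).

**An unbounded gain for $g>r$.** Take $\lambda=2$, $\ell=f=1$, $g=2r$ and any $\mu\ge2$. Then $\mathcal S=\{0,r+1,2r+1\}$ and $u(1)=1$. At $(x,y)=(1,1-1/r)$, all three values $\Phi_s$ equal $2r$. This point has cost $2$, and (3) gives $\gamma_2\ge2$.

So the optimal bandwidth is $2$ for every $\mu\ge2$, and no local node needs to be read. The construction of [3], by the formula quoted in [1], has bandwidth $(N+2r)/(r+1)\ge\mu+1$. Formula (1) would give $2(N+2r+1)/(2r+3)$, which also grows linearly in $\mu$.

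**Extra parities at no read cost.** If $r\le f\le r+\ell$, then $u(x)=(nx-\ell)^+$ on $[0,1]$, independently of $f$. So in both splitting and merging, producing $r+\ell$ final global parities needs no more reading than producing $r$.

**A numerical example.** The table gives $\gamma_2$ for the running parameters of [1], namely $r=\mu=\lambda=2$ and $\ell=1$. The four bold entries are those covered by [1].

| | $f=1$ | $f=2$ | $f=3$ | $f=4$ |
|---|---|---|---|---|
| $g=1$ | **4** | **7** | 7 | 7 |
| $g=2$ | **18/5** | **6** | 6 | 34/5 |
| $g=3$ | 30/11 | 5 | 5 | 33/5 |
| $g=4$ | 2 | 19/4 | 19/4 | 32/5 |

**Nonlinear MDS conversion.** Take $\ell=0$, $\mu=1$ and $r=k>f$. Then (7) reads

$$
\bigl(s+(\lambda-\lceil s/k\rceil)f\bigr)\beta+(1-s/g)\,\tau\ \ge\ (\lambda-\lceil s/k\rceil)f .
$$

The cases $s=\min(jk,g)$, $0\le j<\lambda$, imply the inequalities from which Wang and Hu [9] derive their tight bound for linear conversions. So their bound also holds for nonlinear codes and conversions.

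**Scope.** Our codes are obtained by choosing generic matrix entries, and we have not optimized the field size. A conversion over $\mathbb F_{q^j}$ is also one over $\mathbb F_q$ with $\alpha$ multiplied by $j$. So the optimal bandwidths are attained over every finite field if $\alpha$ is allowed to grow.

Outside the cases in Theorem 2(c), the construction may use different codes for different stripes. We do not determine whether requiring a single code costs more there, and we do not treat conversions that change $r$.
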